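# An explicit branching rule for the $BC_n$ elliptic biorthogonal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino and Shiraishi found a branching rule, and a rank-independent recursion for the monomial expansion, for Koornwinder polynomials with one column. We prove both for arbitrary partitions and for Rains's elliptic biorthogonal functions, of which the Koornwinder polynomials are a limit. The branching formula of van Diejen and Emsiz is a limiting case of ours.

## 1. Introduction

Let $P_\lambda$ be the monic Koornwinder polynomial in $n$ variables. The main theorem of Hoshino and Shiraishi [HS] says that $P_{(1^{n-i})}=\sum_j\mathcal C_{i,j}\,m_{(1^{n-j})}$, where $\mathcal C$ does not depend on $n$ and
$$\mathcal C_{i,j}=\mathcal C_{i-1,j-1}+g(t^i)\,\mathcal C_{i,j-1}+f(t^i)\,\mathcal C_{i+1,j-1}\tag{1}$$
for explicit rational functions $f,g$. This is equivalent to their three-term branching rule from $BC_n$ to $BC_{n-1}$.

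**Best previous results.** The strongest results known to us are the following.

* Van Diejen and Emsiz [DE] gave an explicit branching rule for Koornwinder polynomials of *arbitrary* shape, whose structure Rains had outlined in [R1]. Their proof combines Mimachi's dual Cauchy identity with van Diejen's Pieri formula.
* Rains [R2, R3] constructed elliptic biorthogonal functions $\tilde R_\lambda$. They generalise the Koornwinder polynomials and the univariate functions of Spiridonov and Zhedanov. He proved a *quasi-branching* rule for them, in which the extra variable is specialised to a parameter.
* A branching rule with a free extra variable is known for the special case of the elliptic interpolation functions [R2, CG].

**What is new.** Theorem 1 is an explicit branching rule for $\tilde R_\lambda$, for every partition, with all parameters and the extra variable free. Theorem 2 extends the stable recursion (1) to the same generality. In the polynomial limit, Theorem 1 reduces to the formula of [DE], so the gain over [DE] is the passage to the elliptic level.

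The main step is a closed formula for a second-order elliptic difference operator and for its action on interpolation functions. Its shape is modelled on van Diejen's trigonometric operators [D]. The use of two sets of vanishing conditions follows [R2]. Rains [R5] constructed spaces of such operators by residue conditions, together with a Fourier transform. Theorem 5 below is an explicit formula in that spirit, but we do not use [R5].

## 2. Statement of results

Fix $0<|p|<1$ and put
$$\theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x),\qquad (x;q)_k=\prod_{i=0}^{k-1}\theta(q^ix).$$
Then $\theta(p/x)=\theta(x)$ and $\theta(px)=\theta(1/x)=-\theta(x)/x$. Several arguments, or an exponent $\pm$, denote a product, and $a/bc$ means $a/(bc)$. Parameters are generic, subject to the stated relations.

Let $\Theta^n_N$ be the space of holomorphic functions on $(\mathbb C^*)^n$ that are invariant under permutations and inversions of the variables and satisfy $F(px_1,x_2,\dots)=(px_1^2)^{-N}F(x)$.

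Fix $m\ge1$. All partitions below have at most $m$ columns, except in the general definitions of Section 3. Write
$$\alpha\langle\lambda\rangle=(\alpha t^{\lambda'_j}q^{m-j})_{1\le j\le m}.$$

### The coefficients

Let $c_0c_1\cdots c_5=ty^2$, and define
$$\phi(w)=\frac{\theta(qw)}{\theta(w)},\qquad h_c(w)=\frac{\theta(c/tw)}{\theta(cw)},$$
$$W(w)=\prod_{r=0}^5\theta(c_rw),\qquad V(w)=\theta(c_0w)\prod_{r=1}^5\theta(c_r/tw).$$

Let $z=(z_1,\dots,z_m)$. A *configuration* is a decomposition $\{1,\dots,m\}=\mathsf M\sqcup\mathsf R\sqcup\mathsf S$ together with a choice $w_i\in\{z_i,z_i^{-1}\}$ for each $i\in\mathsf M\cup\mathsf R$. With $k=|\mathsf S|$, its weight is
$$\prod_{r=0}^5(y/c_r;q)_k\prod_{i\in\mathsf M}\frac{V(w_i)}{\theta(w_i^2,tw_i^2)}\prod_{i\in\mathsf R}\frac{-W(w_i)\,h_{q^ky}(w_i)}{\theta(w_i^2,tw_i^2)}\prod_{i\in\mathsf S}\frac1{\theta(q^{k-1}yz_i^{\pm})}\prod_{\{i,j\}}\Pi_{ij}.\tag{2}$$
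The last product is over unordered pairs of distinct indices, with
$$\Pi_{ij}=\begin{cases}\phi(w_iw_j,\;tw_iw_j)&i,j\in\mathsf M,\\ \phi(w_iw_j,\;1/tw_iw_j)&i,j\in\mathsf R,\\ 1&i,j\in\mathsf S,\\ \phi(w_iz_j^{\pm})&i\in\mathsf M,\ j\notin\mathsf M,\ \text{ or }\ i\in\mathsf R,\ j\in\mathsf S.\end{cases}$$

The *type* $\epsilon\in\{0,\pm1\}^m$ of a configuration is given by $w_i=z_i^{\epsilon_i}$ for $i\in\mathsf M$, and $\epsilon_i=0$ otherwise. Let $J_\epsilon(z)$ be the total weight of the configurations of type $\epsilon$, and put
$$G_\epsilon(\alpha;z)=\prod_{j=1}^m(\alpha z_j;t)_{1+\epsilon_j}\,(\alpha/z_j;t)_{1-\epsilon_j}.$$

Suppose that $\lambda'_j-\mu'_j\in\{0,1,2\}$ for all $j$. Given two more parameters $\alpha,\sigma$, set $z=\alpha\langle\lambda\rangle$ and $\epsilon_j=1-\lambda'_j+\mu'_j$, and define
$$\mathcal B_{\lambda/\mu}=\frac{J_\epsilon(z)\,G_\epsilon(\alpha;z)}{\mathcal N\prod_{j:\,\epsilon_j\ne0}h_\sigma(z_j^{\epsilon_j})},\qquad \mathcal N=\prod_{j=1}^m\frac{V(\alpha q^{m-j})}{h_\sigma(\alpha q^{m-j})}.\tag{3}$$
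For all other $\mu$, put $\mathcal B_{\lambda/\mu}=0$. Thus $\mathcal B_{\lambda/\mu}$ is a sum of $3^\delta$ explicit products, where $\delta$ counts the columns of $\lambda/\mu$ with exactly one box.

At $z=\alpha\langle\emptyset\rangle$ the product $\prod_{j>i}\phi(cz_iz_j)$ telescopes to $\theta(cz_i^2)/\theta(c\alpha z_i)$. Hence $\mathcal B_{\emptyset/\emptyset}=1$.

### The branching rule

Fix $q,t,t_0,t_1,t_2,t_3,u_0$. Let
$$R^{(n)}_\lambda(x)=\tilde R^{(n)}_\lambda(x;t_0{:}t_1,t_2,t_3;u_0,u_1;q,t;p)$$
be Rains's function, defined in (8) below, and let $R^{(0)}_\emptyset=1$. The parameter $u_1$ is fixed by the balancing condition $t^{2n-2}t_0t_1t_2t_3u_0u_1=pq$, so it depends on $n$. Put
$$\tau^2=\frac{t_0t_1t_2t_3}{t},\qquad \sigma=\frac{qt_0}{\tau u_0},\qquad \alpha=\frac{q^{1-m}}{t^n\tau},\qquad \omega=\frac{pq}{t^{n-1}\tau u_0},\tag{4}$$
$$(c_0,\dots,c_5;y)=\Bigl(\tau,\ \frac{t_0t_1}\tau,\ \frac{t_0t_2}\tau,\ \frac{t_0t_3}\tau,\ \omega v,\ \frac\omega v;\ \omega t_0\Bigr).\tag{5}$$

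**Theorem 1.** *Let $n\ge1$ and $\lambda\subset m^n$. With the parameters (4) and (5),*
$$R^{(n)}_\lambda(x_1,\dots,x_{n-1},v)=\sum_{\mu\subset m^{n-1}}\mathcal B_{\lambda/\mu}\;R^{(n-1)}_\mu(x_1,\dots,x_{n-1}).$$

### The stable transition matrix

For integer vectors $d$ with $0\le d_1\le\dots\le d_m$, put $z(d)_j=\tau^{-1}q^{1-j}t^{-d_j}$. Using (5) with $\omega$ free, define an infinite matrix indexed by these vectors:
$$\mathcal J(v;\omega)_{d,d'}=J_{d-d'}(z(d)).$$
The entry is zero unless $d-d'\in\{0,\pm1\}^m$. This matrix does not involve $n$. As functions of $v$, its entries lie in $\Theta^1_m$. Let $\mathcal J_k(\omega)$ be the coefficient of $v^k$ in its Laurent expansion.

For $\lambda\subset m^n$, let $d=d(\lambda)=(n-\lambda'_j)_j$ and $z=z(d)=\alpha\langle\lambda\rangle$. Let $\mathcal N_n(v)$ be the value of $\mathcal N$ at (4) and (5). It is a constant times $(pqv^{\pm}/u_0;q)_m$. Define the symmetric function
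$$\Phi^{(n)}_\lambda(x)=\Gamma^{(n)}_\lambda\,R^{(n)}_\lambda(x)\prod_{i=1}^n\mathcal N_i(x_i),\qquad \Gamma^{(n)}_\lambda=\prod_{j=1}^m\frac{\prod_{i=0}^{d_j-1}h_\sigma(t^iz_j)}{(\alpha z_j;t)_{n+d_j}\,(\alpha/z_j;t)_{n-d_j}}.$$

We also need elliptic analogues of the monomials. Put $v_i=t^{i-1}q^{m-1}\tau\omega$ and $s_i=\mathcal J(v_i;t^{i-1}\omega)_{0,0}$. For $\nu\subset m^n$, let $\mathbf k(\nu)=(k_1\le\dots\le k_l)$ list those of $\nu_1,\dots,\nu_n$ that are less than $m$. For $F\in\Theta^n_m$, take the Laurent coefficient
$$L_\nu F=\frac{[x_1^{k_1}\cdots x_l^{k_l}]\,F(x_1,\dots,x_l,v_{l+1},\dots,v_n)}{s_{l+1}\cdots s_n}.$$
We show in Section 6 that the $L_\nu$ form a basis of the dual space. Let $\mathsf m_\nu$ be the dual basis of $\Theta^n_m$. Up to a common factor, $\mathsf m_\nu$ tends to the monomial $m_\nu$ in the polynomial limit (Section 7).

**Theorem 2.** *For $\lambda\subset m^n$ and $\omega$ as in (4),*
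$$\Phi^{(n)}_\lambda(x)=\bigl[\mathcal J(x_1;\omega)\,\mathcal J(x_2;t\omega)\cdots\mathcal J(x_n;t^{n-1}\omega)\bigr]_{d(\lambda),0}=\sum_{\nu\subset m^n}\mathcal C_{d(\lambda),\mathbf k(\nu)}(\omega)\,\mathsf m_\nu(x).$$
*The matrix $\mathcal C(\omega)$ is independent of $n$. It is determined by $\mathcal C_{d,()}=\delta_{d,0}$ and*
$$\mathcal C_{d,(k_1,\dots,k_l)}(\omega)=\sum_{d'}\mathcal J_{k_1}(\omega)_{d,d'}\;\mathcal C_{d',(k_2,\dots,k_l)}(t\omega).\tag{6}$$

## 3. Results used from the literature

The results in this section are due to Rains [R2, §§3–5]. Convenient summaries are [BR], [R4] and [RW]. Put
$$C^0_\lambda(x)=\prod_{(i,j)\in\lambda}\theta(q^{j-1}t^{1-i}x),\qquad \Delta^0_\lambda(a|b_1,\dots,b_k)=\prod_r\frac{C^0_\lambda(b_r)}{C^0_\lambda(pqa/b_r)}.$$
The symbol $\Delta_\lambda(a|b_1,\dots,b_k)$ is $\Delta^0_\lambda(a|b_1,\dots,b_k)$ times a nonzero factor that does not involve the $b_r$. By quasi-periodicity,
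$$\chi_\lambda(a)=\Delta^0_\lambda(a|pb)/\Delta^0_\lambda(a|b)\tag{7}$$
does not depend on $b$.

Let $R^*_\lambda(x;a,b;q,t)$ be the elliptic interpolation function in $n$ variables. The elliptic binomial coefficients are
$$\binom\lambda\mu_{[a,b]}=\Delta_\mu(a/b\,|\,t^n,1/b)\;R^*_\mu\bigl((\sqrt a\,q^{\lambda_i}t^{1-i})_i;\ t^{1-n}\sqrt a,\ b/\sqrt a\bigr)$$
for any $n\ge\ell(\lambda),\ell(\mu)$, and
$$\left\langle{\lambda\atop\mu}\right\rangle_{[a,b]}=\frac{\Delta^0_\lambda(a|b)}{\Delta^0_\mu(a/b\,|\,1/b)}\binom\lambda\mu_{[a,b]}.$$
The biorthogonal functions are defined by
$$\tilde R^{(n)}_\lambda(x)=\sum_{\kappa\subset\lambda}\frac{\binom\lambda\kappa_{[1/u_0u_1,\;1/t^{n-1}t_0u_1]}\;R^*_\kappa(x;t_0,u_0)}{\Delta^0_\kappa(t^{n-1}t_0/u_0\,|\,t^{n-1}t_0t_1,\,t^{n-1}t_0t_2,\,t^{n-1}t_0t_3,\,t^{n-1}t_0u_1)}.\tag{8}$$

We abbreviate
$$K_{\lambda\mu}(a,E)=\frac{\binom\lambda\mu_{[a,a/E]}}{\Delta^0_\mu(E|E/a)},\qquad \Lambda_{\kappa\rho}(e_1,\dots,e_k)=\left\langle{\kappa\atop\rho}\right\rangle_{[E,t]}\frac{\Delta^0_\kappa(E|e_1,\dots,e_k)}{\Delta^0_\rho(E/t|e_1,\dots,e_k)}.$$
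We also use interpolation functions in $m$ variables with $q$ and $t$ exchanged:
$$Q_\rho(z;\alpha,\sigma)=R^*_{\rho'}(z;\alpha,\sigma;t,q),\qquad P^N_\rho(z;\alpha,\beta)=Q_\rho(z;\alpha,t^N\beta)\prod_{j=1}^m(\beta z_j^\pm;t)_N.$$

**(F1) Vanishing and complementation.** The value $Q_\rho(\alpha\langle\kappa\rangle;\alpha,\sigma)$ is zero unless $\rho\subset\kappa$, and is nonzero for $\kappa=\rho$. The $P^N_\rho$ with $\rho\subset m^N$ form a basis of $\Theta^m_N$. Moreover, $P^N_\rho(z;\alpha,\beta)$ is a nonzero multiple of $P^N_{\bar\rho}(z;\beta,\alpha)$, where $\bar\rho'_{m+1-j}=N-\rho'_j$.

**(F2) Difference equation.** Let
$$D(a,b,c,d)F(z)=\sum_{w_i\in\{z_i,1/z_i\}}\ \prod_i\frac{\theta(aw_i,bw_i,cw_i,dw_i)}{\theta(w_i^2)}\prod_{i<j}\phi(w_iw_j)\;F(t^{1/2}w).$$
If $\alpha\beta cd\,t^Nq^{m-1}=p$ and $\eta=\alpha\langle\rho\rangle$, then
$$D(\alpha,\beta,c,d)\,P^N_\rho(\cdot\,;t^{1/2}\alpha,t^{1/2}\beta)=\prod_{j=1}^m\theta(\alpha\beta t^Nq^{m-j},c\eta_j,d\eta_j)\;P^N_\rho(\cdot\,;\alpha,\beta).$$

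**(F3) Binomial symmetries.** The coefficient $\binom\lambda\mu_{[a,b]}$ is unchanged by $a\mapsto pa$ and by $b\mapsto pb$. Conjugation and inversion of the parameters give
$$\binom\lambda\mu_{[a,b];q,t}=\binom{\lambda'}{\mu'}_{[1/qta,\;1/b];t,q}.$$
Also, $\left\langle{\kappa\atop\rho}\right\rangle_{[E,t]}=0$ unless $\kappa/\rho$ is a horizontal strip.

**(F4) Jackson summation** (a case of [R2, Theorem 4.1]). If $b=a/E$ and $tb^2e_1e_2=pqa$, then
$$\sum_\kappa K_{\lambda\kappa}(a,E)\,\Lambda_{\kappa\rho}(e_1,e_2)=\frac{\Delta^0_\lambda(a|be_1,be_2,tb)}{\Delta^0_\lambda(a|b)}\;K_{\lambda\rho}(a,E/t).$$

**(F5) Branching of interpolation functions** [R2, Theorem 4.16]. With $E=t^{n-1}t_0/u_0$ and $x=(x_1,\dots,x_{n-1})$,
$$R^*_\kappa(x,v;t_0,u_0)=\sum_{\ell(\rho)<n}\Lambda_{\kappa\rho}(t^{n-1}t_0v^{\pm},\;pqt_0/tu_0)\;R^*_\rho(x;t_0,u_0).$$

## 4. A second-order difference operator

**Proposition 3.** *Let $q,t,y$ be generic, let $c_0\cdots c_5=ty^2$, and suppose that*
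$$y=p\,c_0\,\alpha\beta\,t^{N+2}q^{m-1}.\tag{9}$$
*Then the operator*
$$\mathcal HF(z)=\sum_{\epsilon\in\{0,\pm1\}^m}J_\epsilon(z)\,G_\epsilon(\alpha;z)\,G_\epsilon(\beta;z)\,F(t^{\epsilon_1}z_1,\dots,t^{\epsilon_m}z_m)$$
*maps $\Theta^m_N$ to $\Theta^m_{N+1}$.*

*Proof.* Write $\mathcal HF$ as a sum over configurations. The two $G$'s contribute $\theta(\alpha w_i,t\alpha w_i,\beta w_i,t\beta w_i)$ for $i\in\mathsf M$, and $\theta(\alpha z_i^\pm,\beta z_i^\pm)$ otherwise. Permuting or inverting variables permutes the terms, so $\mathcal HF$ has the required symmetry.

*Quasi-periodicity.* Under $w\mapsto pw$, the functions
$$\phi(w),\qquad h_c(w),\qquad \theta(cw^\pm),\qquad \frac{W(w)}{\theta(w^2,tw^2)},\qquad \frac{V(w)}{\theta(w^2,tw^2)}$$
are multiplied respectively by
$$\frac1q,\qquad \frac{c^2}{pt},\qquad \frac1{pw^2},\qquad \frac{p^2tw^2}{y^2},\qquad \frac{y^2w^2}{c_0^2p^3t^2}.$$
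Let $w=w_i$, or $w=z_i$ if $i\in\mathsf S$. For $i\in\mathsf S$, the weight (2) is multiplied by $pw^2$. For $i\in\mathsf R$, it is multiplied by
$$\frac{p^2tw^2}{y^2}\cdot\frac{q^{2k}y^2}{pt}\cdot q^{-2k}=pw^2.$$
In both cases the $G$'s and $F$ contribute $(pw^2)^{-N-2}$. For $i\in\mathsf M$, the whole term is multiplied by
$$\frac{y^2w^2}{c_0^2p^3t^2}\cdot q^{2-2m}\cdot\frac1{t^2\alpha^2\beta^2w^4}\cdot(pt^2w^2)^{-N},$$
which equals $(pw^2)^{-N-1}$ by (9). So every term has the required multiplier.

*Holomorphy.* Every term has at most simple poles along divisors. By symmetry and quasi-periodicity, it suffices to treat a generic point of each divisor below. In (b)–(d) we pair the singular terms and show that, after removing common factors, the two residues have ratio $-1$.

**(a)** $z_1=z_2$, or $z_1^2\in\{1,p\}$. The divisor is fixed by one of the reflections $z_1\leftrightarrow z_2$, $z_1\mapsto1/z_1$, $z_1\mapsto p/z_1$. That reflection multiplies $\mathcal HF$ by a factor equal to $1$ on the divisor. This excludes a simple pole.

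**(b)** $tz_1^2\in\{1,p\}$. The singular terms have $1\in\mathsf M\cup\mathsf R$ and $w_1=z_1$. Pair them by moving $1$ from $\mathsf M$ to $\mathsf R$. The ratio of the first term to the second is
$$-\frac{\prod_{r=1}^5h_{c_r}(z_1)}{h_{q^ky}(z_1)}\cdot\frac{\theta(t\alpha z_1,t\beta z_1)}{\theta(\alpha/z_1,\beta/z_1)}\cdot\frac{F(tz_1,\dots)}{F(z_1,\dots)}\cdot\prod_{j\in\mathsf M\setminus1}\frac{\phi(tz_1w_j)}{\phi(w_j/z_1)}\prod_{j\in\mathsf R\setminus1}\frac{\phi(z_1/w_j)}{\phi(1/tz_1w_j)}.$$
At $tz_1^2=1$, every fraction equals $1$. At $tz_1^2=p$ we have $h_c(z_1)=-cz_1/p$, and the ratio is
$$-\frac{c_1\cdots c_5\,z_1^4}{p^4q^ky}\cdot\frac{z_1^2}{\alpha\beta}\cdot t^{-N}\cdot q^{-(m-1-k)}=-\frac{y}{pc_0\alpha\beta t^{N+2}q^{m-1}}=-1.$$

**(c)** $tz_1z_2=1$. The singular terms have $w_1=z_1$ and $w_2=z_2$, with $1,2$ both in $\mathsf M$ or both in $\mathsf R$. Pair these two possibilities. The singular factors $\phi(tz_1z_2)$ and $\phi(1/tz_1z_2)$ have opposite residues.

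On the divisor, $tz_1=1/z_2$ and $tz_2=1/z_1$. Hence the values of $F$ agree, and so do the $G$'s. The one-index factors agree because $h_c(z_1)h_c(z_2)=1$ for every $c$. For any third index $j$, the product $\Pi_{1j}\Pi_{2j}$ is the same in both terms. It is $\phi(w_jz_1^\pm,w_jz_2^\pm)$ if $j\in\mathsf M$, and $\phi(z_1z_j^\pm,z_2z_j^\pm)$ otherwise.

**(d)** $Yz_1=1$, where $Y=q^ky$ and $0\le k<m$. A singular term has either $1\in\mathsf R$, $w_1=z_1$, $|\mathsf S|=k$, or else $1\in\mathsf S$, $|\mathsf S|=k+1$. Pair them by moving $1$ from $\mathsf R$ to $\mathsf S$. The ratio of the first residue to the second is
$$-\frac{W(1/Y)\,\theta(Y^2/t,\,Y^2)}{\theta(t/Y^2,\,Y^{-2})\prod_{r=0}^5\theta(Y/c_r)}\;\prod_{j\in\mathsf R\setminus1}\frac{h_Y(w_j)\,\phi(Y/tw_j)}{h_{qY}(w_j)\,\phi(Yw_j)}\;\prod_{j\in\mathsf S\setminus1}\frac{\phi(z_j^\pm/Y)\,\theta(Yz_j^\pm)}{\theta(Yz_j^\pm/q)}.$$
Since $W(1/Y)=ty^2Y^{-6}\prod_r\theta(Y/c_r)$, the first fraction equals $y^2/Y^2=q^{-2k}$. Each factor of the first product is $1$. Each of the $k$ factors of the second product is $q^2$. The ratio is therefore $-1$.

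Thus $\mathcal HF$ has no polar divisor and is holomorphic. ∎

## 5. Conjugation by binomial matrices

In this section $\alpha,\sigma,c_0$ are generic and independent. Put
$$\xi=q^{m-1}\alpha,\qquad A=\frac1{qt\xi^2},\qquad E=\frac\sigma{qt\xi},\qquad y=ptc_0\xi\sigma.\tag{10}$$
Let $(c_1,\dots,c_5)$ range over $Z=\{c_1\cdots c_5=ty^2/c_0\}\cong(\mathbb C^*)^4$. Define
$$a_0=c_0,\qquad a_r=pt/c_r\ \ (1\le r\le5),\qquad e_r=\sigma a_r/t\ \ (0\le r\le5).$$
Then $V(w)=\prod_{r=0}^5\theta(a_rw)$. For a horizontal strip $\kappa/\rho$, put
$$\eta_j=\alpha t^{\rho'_j}q^{m-j},\qquad \bar\eta_j=\sigma t^{-1-\rho'_j}q^{j-1},\qquad \zeta_j=\begin{cases}\eta_j&\kappa'_j=\rho'_j,\\ \bar\eta_j&\kappa'_j=\rho'_j+1.\end{cases}$$

**Lemma 4.** *(a) We have $K_{\lambda\mu}(A,E)=\gamma_\mu(E)\,Q_\mu(\alpha\langle\lambda\rangle;\alpha,\sigma)$, where $\gamma_\mu(E)\ne0$ does not depend on $\lambda$ or $A$.*

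*(b) For a horizontal strip $\kappa/\rho$,*
$$\frac{\Delta^0_\kappa(E|e_r)}{\Delta^0_\rho(E/t|e_r)}=\prod_{j=1}^m\frac{\theta(a_r\zeta_j)}{\theta(a_r\alpha q^{m-j})}.$$

*Proof.* (a) Put $b=A/E=1/\xi\sigma$. By (F3) and the definition of the binomial coefficient,
$$\binom\lambda\mu_{[A,b]}=\Delta_{\mu'}(1/qtE\,|\,q^m,b;t,q)\;Q_\mu(\alpha\langle\lambda\rangle;\alpha,\sigma).$$
We have $C^0_{\mu'}(x;t,q)=C^0_\mu(p/x;q,t)$. So the part of the prefactor that involves $b$ is
$$\Delta^0_\mu(E|p/b)=\chi_\mu(E)\,\Delta^0_\mu(E|1/b).$$
The factor $\Delta^0_\mu(E|1/b)$ is divided out in the definition of $K$.

(b) In $C^0_\kappa(e_r)/C^0_\rho(e_r)$, column $j$ contributes $\theta(a_r\bar\eta_j)$ if $\kappa'_j=\rho'_j+1$, and $1$ otherwise. In $C^0_\rho(pqE/te_r)/C^0_\kappa(pqE/e_r)$, it contributes
$$\prod_{i=1}^{\rho'_j}\theta(a_r\alpha t^iq^{m-j})\Big/\prod_{i=0}^{\kappa'_j-1}\theta(a_r\alpha t^iq^{m-j}).$$
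Multiplying the two contributions gives the claim. ∎

**Theorem 5.** *With the parameters (10), for all $\lambda$ and $\rho$,*
$$\sum_\mu\mathcal B_{\lambda/\mu}\;K_{\mu\rho}(A/t^2,E/t)=\sum_\kappa K_{\lambda\kappa}(A,E)\;\Lambda_{\kappa\rho}(e_0,\dots,e_5).\tag{11}$$

*Proof.* Write $\doteq$ for equality up to a nonzero factor that depends neither on the partitions nor on $z$. Choose $N$ with $\lambda,\rho\subset m^N$, and put $\beta=t^{-N-1}\sigma$. Then (9) holds. For $s\in\{0,\frac12,1\}$, let
$$F^{[s]}_\rho=\gamma_\rho(E/t)\,P^N_\rho(\cdot\,;t^s\alpha,t^s\beta),\qquad \hat F^{[s]}_\kappa=\gamma_\kappa(E)\,P^{N+1}_\kappa(\cdot\,;t^s\alpha,t^s\beta).$$
By Lemma 4(a), at $z=t^s\alpha\langle\nu\rangle$ we have
$$\begin{aligned}F^{[s]}_\rho(z)&=K_{\nu\rho}(A/t^{2s},E/t)\prod_j(t^s\beta z_j^\pm;t)_N,\\ \hat F^{[s]}_\kappa(z)&=K_{\nu\kappa}(A/t^{2s},E)\prod_j(t^s\beta z_j^\pm;t)_{N+1}.\end{aligned}\tag{12}$$
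By Proposition 3 and (F1), there is an expansion
$$\mathcal HF^{[1]}_\rho=\sum_{\kappa\subset m^{N+1}}X_{\kappa\rho}\,\hat F^{[0]}_\kappa.\tag{13}$$
We first find how $X_{\kappa\rho}$ varies on $Z$, and then compute it at one point of $Z$.

**Step 1: the operator respects the grid.** Let $z=\alpha\langle\nu\rangle$. No denominator in (2) vanishes there. We claim that $J_\epsilon(z)G_\epsilon(\alpha;z)=0$ unless the numbers $\mu'_j=\nu'_j+\epsilon_j-1$ are the column lengths of a partition $\mu$.

If $\mu'_m<0$, then $G_\epsilon(\alpha;z)$ contains $(t^{-\nu'_m};t)_{1-\epsilon_m}=0$. If $\mu'_j<\mu'_{j+1}$, there are two cases.

* $\nu'_j=\nu'_{j+1}$ and $\epsilon_j<\epsilon_{j+1}$. Every weight then contains $\phi(z_{j+1}/z_j)=\phi(1/q)=0$.
* $\nu'_j=\nu'_{j+1}+1$ and $(\epsilon_j,\epsilon_{j+1})=(-1,1)$. Every weight then contains $\phi(tz_{j+1}/z_j)=\phi(1/q)=0$.

This proves the claim. In the surviving terms, the shifted point is $t\alpha\langle\mu\rangle$, and $\mu\subset\nu$.

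**Step 2: support and zeros of $X$.** By Step 1 and (F1), only terms with $\rho\subset\mu\subset\nu$ contribute to $(\mathcal HF^{[1]}_\rho)(\alpha\langle\nu\rangle)$. So this value vanishes unless $\rho\subset\nu$. If $\nu'_j=\rho'_j$, every contributing term has $\epsilon_j=1$ and contains the factor $V(\eta_j)$.

By the triangularity in (F1), $X_{\kappa\rho}$ is a linear combination of these values over $\nu\subset\kappa$, with coefficients constant on $Z$. Hence $X_{\kappa\rho}=0$ unless $\rho\subset\kappa$. If $\kappa'_j=\rho'_j$, then $X_{\kappa\rho}$ vanishes wherever $V(\eta_j)$ does.

The operator $\mathcal H$ is symmetric in $\alpha$ and $\beta$. By complementation (F1), the same argument applies with $\alpha,\beta$ exchanged and with column lengths $N-\rho'_j$ and $N+1-\kappa'_j$, taken in reverse order. It shows that $X_{\kappa\rho}=0$ unless $\kappa'_j\le\rho'_j+1$ for all $j$. If $\kappa'_j=\rho'_j+1$, then $X_{\kappa\rho}$ vanishes wherever $V(\beta t^{N-\rho'_j}q^{j-1})=V(\bar\eta_j)$ does.

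So only horizontal strips $\kappa/\rho$ occur. For these, put
$$X^0_{\kappa\rho}=X_{\kappa\rho}\Big/\prod_jV(\zeta_j).$$
The $5m$ functions $\theta(a_r\zeta_j)$ with $r\ge1$ have simple and distinct zero divisors on $Z$. Therefore $X^0_{\kappa\rho}$ is holomorphic on $Z$.

As a function on $Z$, every weight (2) has the form $\text{const}\cdot\prod_{j=1}^m\prod_{r=1}^5\theta(c_rb_j)$ with constant $b_j$. For the first product in (2), this follows from $\theta(q^iy/c_r)=\theta(pc_r/q^iy)$. The function $\prod_jV(\zeta_j)$ has the same form. Under $(c_r,c_{r'})\mapsto(pc_r,c_{r'}/p)$, all such products are multiplied by $(c_{r'}/pc_r)^m$. Thus $X^0_{\kappa\rho}$ is holomorphic on a compact torus, and so is constant on $Z$.

**Step 3: a point where $\mathcal H$ factors.** Take $c_5=y/p$ and $c_1c_2=pt$, with $c_1,c_3$ generic. Then all $V(\zeta_j)$ are nonzero, and
$$a_1a_2=pt,\qquad \alpha\beta a_3a_4t^Nq^{m-1}=p,\qquad \alpha\beta a_0a_5t^{N+1}q^{m-1}=p.\tag{14}$$
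Since $\theta(y/c_5)=0$, only configurations with $\mathsf S=\emptyset$ contribute. Since $h_y(w)=tw^2h_{c_5}(w)$, the factor in (2) for an index in $\mathsf R$ becomes
$$\frac{\theta(a_0w,a_5w)\prod_{r=1}^4\theta(a_r/tw)}{\theta(w^2,\,1/tw^2)}.$$
We claim that $\mathcal H=D_1\circ\psi\circ D_2$, where
$$D_1=D(\alpha,\beta,a_0,a_5),\qquad D_2=D(t^{1/2}\alpha,t^{1/2}\beta,t^{-1/2}a_3,t^{-1/2}a_4),$$
and $\psi$ is multiplication by $\psi(z)=\prod_j\theta(t^{-1/2}a_1z_j^\pm)$.

To see this, expand the composition. The operator $D_1$ chooses $w_i$ and shifts it to $t^{1/2}w_i$. Then $\psi$ contributes
$$\theta(a_1w_i,\,a_1/tw_i)=\theta(a_1w_i,\,a_2w_i)=\theta(a_1/tw_i,\,a_2/tw_i).$$
The operator $D_2$ either continues to $tw_i$, giving $i\in\mathsf M$, or returns, giving $i\in\mathsf R$. It contributes respectively
$$\frac{\theta(t\alpha w_i,t\beta w_i,a_3w_i,a_4w_i)}{\theta(tw_i^2)}\qquad\text{or}\qquad\frac{\theta(\alpha/w_i,\,\beta/w_i,\,a_3/tw_i,\,a_4/tw_i)}{\theta(1/tw_i^2)}.$$
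A pair receives $\phi(w_iw_j)$ from $D_1$. From $D_2$ it receives $\phi(tw_iw_j)$, $\phi(w_i/w_j)$ or $\phi(1/tw_iw_j)$, according as $(i,j)$ lies in $\mathsf M\times\mathsf M$, $\mathsf M\times\mathsf R$ or $\mathsf R\times\mathsf R$. These are exactly the terms of $\mathcal H$.

**Step 4: the action of the three factors.** By (F2) and (14),
$$D_2F^{[1]}_\rho\doteq\prod_j\theta(a_3\eta_j,a_4\eta_j)\;F^{[1/2]}_\rho,$$
$$D_1\hat F^{[1/2]}_\kappa\doteq\prod_j\theta(a_0\alpha t^{\kappa'_j}q^{m-j},\,a_5\alpha t^{\kappa'_j}q^{m-j})\;\hat F^{[0]}_\kappa.$$
Also by (14), $a_3a_4\eta_j\bar\eta_j=p=ta_0a_5\eta_j\bar\eta_j$. For any horizontal strip $\kappa/\rho$, the two products therefore equal $\prod_j\theta(a_3\zeta_j,a_4\zeta_j)$ and $\prod_j\theta(a_0\zeta_j,a_5\zeta_j)$.

For $\psi$, apply (F4) with $a=A/t$ and $b=1/t\xi\sigma$. Its balancing condition is $a_1a_2=pt$. At $z=t^{1/2}\alpha\langle\nu\rangle$, telescoping in each column gives
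$$C^0_\nu(x)/C^0_\nu(tx)\doteq\prod_j\theta(t^{3/2}\xi x/z_j).$$
Hence the prefactor in (F4), with $\nu$ in place of $\lambda$, is
$$\frac{C^0_\nu(be_1,\,be_2,\,tb,\,pqE)}{C^0_\nu(tbe_1,\,tbe_2,\,b,\,pqE/t)}\doteq\prod_j\frac{\theta(t^{-1/2}a_1/z_j,\ t^{-1/2}a_2/z_j)}{\theta(t^{1/2}/\sigma z_j,\ pt^{-1/2}\sigma/z_j)}\doteq\frac{\psi(z)}{\prod_j\theta(t^{N+1/2}\beta z_j^\pm)}.$$
By (12), identity (F4) now says that
$$\psi\,F^{[1/2]}_\rho\doteq\sum_\kappa\Lambda_{\kappa\rho}(e_1,e_2)\,\hat F^{[1/2]}_\kappa$$
at every point $t^{1/2}\alpha\langle\nu\rangle$ with $\nu\subset m^{N+1}$. Both sides lie in $\Theta^m_{N+1}$, so by (F1) this holds identically.

Composing the three actions and using Lemma 4(b), we get $X^0_{\kappa\rho}\doteq\left\langle{\kappa\atop\rho}\right\rangle_{[E,t]}$. By Step 2 this holds on all of $Z$. Applying Lemma 4(b) again gives
$$X_{\kappa\rho}\doteq\Lambda_{\kappa\rho}(e_0,\dots,e_5).$$

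**Step 5: conclusion.** Evaluate (13) at $z=\alpha\langle\lambda\rangle$ and divide by $\prod_j(\beta z_j^\pm;t)_{N+1}$. Use Step 1, (12), and the identity
$$G_\epsilon(\beta;z)\prod_j\frac{(t^{1+\epsilon_j}\beta z_j,\ t^{1-\epsilon_j}\beta/z_j;\,t)_N}{(\beta z_j^\pm;t)_{N+1}}=\prod_{j:\,\epsilon_j\ne0}\frac1{h_\sigma(z_j^{\epsilon_j})}.$$
This gives (11) up to a factor independent of $\lambda$ and $\rho$. For $\lambda=\rho=\emptyset$ both sides of (11) equal $1$, so that factor is $1$. ∎

## 6. Proofs of the main theorems

**Proof of Theorem 1.** The parameters (4) and (5) satisfy (10), with $\xi=1/t^n\tau$ and
$$A=\frac p{u_0u_1},\qquad E=\frac{t^{n-1}t_0}{u_0},$$
$$e_0=\frac{qt_0}{tu_0},\qquad e_r=\frac{pq}{u_0t_r}\ \ (r=1,2,3),\qquad \{e_4,e_5\}=\{t^{n-1}t_0v,\ t^{n-1}t_0/v\}.$$
The only non-generic relation is $c_0\xi=t^{-n}$. It makes no denominator in (11) vanish: $y=\omega t_0$ remains generic, and $\theta(c_0\alpha q^{m-j})=\theta(t^{-n}q^{1-j})\ne0$. So (11) holds by continuity, with $\Lambda$ read through Lemma 4(b).

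By the periodicity in (F3) and by (7), definition (8) reads
$$R^{(n)}_\lambda=\sum_\kappa K_{\lambda\kappa}(A,E)\,I^{(n)}_\kappa,\qquad I^{(n)}_\kappa=\frac{\Delta^0_\kappa(E|e_1,e_2,e_3)}{\chi_\kappa(E)}\,R^*_\kappa(\cdot\,;t_0,u_0).$$
Replacing $n$ by $n-1$ replaces $(A,E)$ by $(A/t^2,E/t)$ and fixes $e_1,e_2,e_3$. The coefficient in (F5) is
$$\Lambda_{\kappa\rho}(pe_0,e_4,e_5)=\Lambda_{\kappa\rho}(e_0,e_4,e_5)\,\frac{\chi_\kappa(E)}{\chi_\rho(E/t)}.$$
Consequently
$$I^{(n)}_\kappa(x,v)=\sum_{\ell(\rho)<n}\Lambda_{\kappa\rho}(e_0,\dots,e_5)\,I^{(n-1)}_\rho(x).$$
Theorem 5 now gives
$$R^{(n)}_\lambda(x,v)=\sum_\mu\mathcal B_{\lambda/\mu}\sum_{\ell(\rho)<n}K_{\mu\rho}(A/t^2,E/t)\,I^{(n-1)}_\rho(x).$$
If $\mu\subset\lambda$ has $n$ rows, then $\epsilon_1=1$ and $z_1=1/\tau$. In that case $\mathcal B_{\lambda/\mu}$ contains the factor $\theta(c_0z_1)=0$. For all other $\mu\subset\lambda$, the inner sum is $R^{(n-1)}_\mu(x)$. ∎

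**Proof of Theorem 2.** Passing from $(n,\lambda)$ to $(n-1,\mu)$ replaces $(\alpha,\omega,z_j,d_j)$ by $(t\alpha,t\omega,t^{\epsilon_j}z_j,d_j-\epsilon_j)$. Since $h_\sigma(z/t)h_\sigma(1/z)=1$,
$$\frac{\Gamma^{(n-1)}_\mu}{\Gamma^{(n)}_\lambda}=\frac{G_\epsilon(\alpha;z)}{\prod_{j:\,\epsilon_j\ne0}h_\sigma(z_j^{\epsilon_j})}.$$
Theorem 1 thus becomes
$$\Phi^{(n)}_\lambda(v,x)=\sum_{\mu\subset m^{n-1}}\mathcal J(v;\omega)_{d(\lambda),d(\mu)}\;\Phi^{(n-1)}_\mu(x),$$
where $d(\mu)$ is taken in rank $n-1$. Iterating gives the matrix product. No extra indices occur in it, because a vector that reaches $0$ in $i$ steps has all entries at most $i$.

Next we check that $s_i\ne0$. Set $p=0$ and then let $\omega\to0$. At $v=v_i$, a configuration with $|\mathsf S|=k$ has weight $O(v_i^{-k})$, the only unbounded factor being $(t_0v_i^\pm;q)_k$. The term $k=m$ dominates, and
$$v_i^m\,s_i\longrightarrow(-t_0)^mq^{\binom m2}.\tag{15}$$
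So $s_i\ne0$ for generic parameters.

The coefficients $[v^0],\dots,[v^m]$ form a basis of $T=(\Theta^1_m)^*$. Let $T_0$ be the span of the first $m$ of them. For generic $\omega$, evaluation at $v_i$ does not lie in $T_0$. Hence
$$(\Theta^n_m)^*=\operatorname{Sym}^nT=\operatorname{Sym}^nT_0\ \oplus\ \mathrm{ev}_{v_n}\cdot\operatorname{Sym}^{n-1}T.$$
By induction on $n$, the $L_\nu$ form a basis of this space.

Finally, we claim that $\mathcal J(v_i;t^{i-1}\omega)_{d,0}=s_i\delta_{d,0}$. An entry with $d\ne0$ can be nonzero only if $d_m=\epsilon_m=1$. It then contains $V(z_m)$, whose factor $\theta(c_5/tz_m)$ equals $\theta(1)=0$. This proves the claim.

Applying $L_\nu$ to the matrix product now gives
$$L_\nu\Phi^{(n)}_\lambda=\bigl[\mathcal J_{k_1}(\omega)\,\mathcal J_{k_2}(t\omega)\cdots\mathcal J_{k_l}(t^{l-1}\omega)\bigr]_{d(\lambda),0}.$$
The right side is the solution of (6). ∎

## 7. The polynomial limit

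Let $p\to0$ in such a way that $\omega\to0$ and $p/\omega\to0$. Then $\theta(x)\to1-x$ and $\theta(\omega x)\to1$ for fixed $x$. Since $p\sigma=t^{n-1}t_0\omega$, we also have $1/h_\sigma(w)=tw^2/h_{p\sigma}(w)\to tw^2$. So (3) has a termwise limit. The function $R^{(n)}_\lambda$ tends to the normalised Koornwinder polynomial $P_\lambda(x)/P_\lambda(t^{n-1}t_0,\dots,t_0)$; see [R2, §8] and [BR].

**The formula of van Diejen and Emsiz.** Let $O=\{j:\epsilon_j=0\}$ and $\delta=|O|$. The factors of $J_\epsilon$ that involve an index of $\mathsf M$ are common to all its terms. The remaining sum tends, term by term, to
$$t_0^\delta\,q^{\binom\delta2}\sum_{k=0}^\delta(-1)^k\,U_{O,\delta-k}\;\langle v;t_0\rangle_{q,k}.$$
Here $U$ and $\langle v;t_0\rangle_{q,k}$ are as in [DE], with $q,t$ exchanged in $U$ and the columns numbered in reverse. This is the sum in their branching formula.

**The theorem of Hoshino and Shiraishi.** Take $p\to0$ first and then $\omega\to0$. By (15), $L_\nu$ tends to the coefficient of $x^\nu$ divided by $\bigl((-t_0)^mq^{\binom m2}\bigr)^{n-l}$. Thus $\mathsf m_\nu$ tends to $\bigl((-t_0)^mq^{\binom m2}\bigr)^{n-l}m_\nu$. The factor is common to all $\nu$ with the same $l$.

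Now let $m=1$, and write
$$b(Z)=\frac{\prod_{r=0}^3(1-c_rZ)}{(1-Z^2)(1-tZ^2)},\qquad Z=\tau t^d.$$
The limit of $\mathcal J_0$ is tridiagonal, with
$$(\mathcal J_0)_{d,d}=1+t_0^2-b(Z)-b(1/Z)=-t_0\,g(t^d),$$
$$(\mathcal J_0)_{d,d+1}\,(\mathcal J_0)_{d+1,d}=b(Z)\,b(1/tZ)=t_0^2\,f(t^d).$$
Here $f,g$ are the functions of [HS] with parameters $(t_0,t_1,t_2,t_3)$. After rescaling the rows and columns of $\mathcal C$, the recursion (6) is (1).
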